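\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[The depth of splitting submanifolds]{The depth of splitting submanifolds in rational homogeneous spaces}
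\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact submanifold with splitting tangent sequence in an arbitrary rational homogeneous space $M$. By theorems of Ding and of Floris and H\"oring, $S$ is rational homogeneous, and it is Hermitian symmetric if $M$ is irreducible Hermitian symmetric. We prove an inequality which contains both results: the reduced depth of $S$ is at most that of $M$. The reduced depth is half the height of the Richardson nilpotent orbit, rounded down. In particular, if $M$ has depth at most two then so does $S$. There is no assumption on the dimension, the codimension or the embedding of $S$. The main step is to show that the transpose of the projection of vector fields sends no non-zero semisimple orbit into the nilpotent cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex submanifold of a complex manifold $M$. One calls $S$ a \textbf{splitting submanifold} if the sequence
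\[0\longrightarrow T(S)\longrightarrow T(M)|_S\longrightarrow N_{S|M}\longrightarrow 0\]
splits holomorphically, that is, if there is a holomorphic bundle projection $\mathrm{pr}:T(M)|_S\to T(S)$. All submanifolds in this article are compact, connected and of positive dimension.

The problem is to find which manifolds occur as splitting submanifolds of a given rational homogeneous space. In projective space only linear subspaces occur, by Van de Ven \cite{VdV}. Jahnke \cite{Jah} classified the splitting submanifolds of dimension at least two in quadrics, and showed that those of Grassmannians are rational homogeneous. Ding then proved the following, where the depth is that of the gradation of $\Lie(G)$ defined by $P$.

\begin{theorem}[Ding, {\cite[Theorems 2.1 and 2.3]{Ding}}]\label{ding}
Let $S$ be a splitting submanifold of a rational homogeneous space $M=G/P$ of Picard number one. If $M$ has depth at most two, then $S$ is rational homogeneous. If $M$ is Hermitian symmetric, then so is $S$.
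\end{theorem}

The hypotheses of the first assertion have since been removed.

\begin{theorem}[Floris--H\"oring, {\cite[Theorem 1.2]{FH1}}]\label{fh}
Every splitting submanifold of a rational homogeneous space is rational homogeneous.
\end{theorem}

The same authors classified splitting divisors in \cite{FH2}. Theorem \ref{fh} does not say which rational homogeneous spaces occur in a given $M$, a question raised in \cite[Problem 1.1]{FH1}. For example, the results above do not decide whether the complete flag manifold of $\C^4$, or that of $E_8$, can be a splitting submanifold of some isotropic Grassmannian.

Hermitian symmetric spaces are the spaces of depth one. We show that the second assertion of Theorem \ref{ding} is the first case of an inequality valid for every $M$. Among other things it rules out both of the examples just mentioned.

As in \cite{Ding}, the starting point is the linear map $\pi$ which restricts a global vector field of $M$ to $S$ and projects it to $T(S)$. In general $\pi$ is not a Lie algebra homomorphism, and the embedding need not be equivariant: the graph of any morphism is a splitting submanifold of the product. In depth one, Ding applies $\pi$ to an Euler vector field. No such field exists in higher depth, so we work instead with the transpose $\Phi$ of $\pi$. We show that $\Phi$ cannot map a non-zero semisimple orbit into the nilpotent cone, by averaging a canonical $1$-form. We then show that this would happen to the orbit of a suitable cyclic element, in the sense of Kostant \cite{Kos} and Elashvili--Kac--Vinberg \cite{EKV}, if $S$ were too deep.

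\section{Statement of main results}

We always present a rational homogeneous space as $M=G/P$ with $G=\Aut^0(M)$. Let $\g=\bigoplus_{i=-m}^m\g_i$, with $\g_m\ne0$, be the gradation defined by $P$. We choose its sign so that $\p=\bigoplus_{i\ge0}\g_i$, with nilradical $\uu=\bigoplus_{i>0}\g_i$. Thus $\depth(M)=m$.

\begin{definition}
The \textbf{reduced depth} of $M$ is
\[d(M)=\max\{j:\ (\ad y)^{2j}\neq0\ \text{ on $\g$ for some } y\in\uu\}.\]
\end{definition}

Clearly $1\le d(M)\le\depth(M)$. The two numbers agree in type $A$, for complete flag manifolds, for all spaces of Picard number one except $(F_4,\alpha_3)$, and whenever either of them is at most two (Proposition \ref{compare}). In particular $d(M)=1$ if and only if $M$ is Hermitian symmetric.

\begin{theorem}\label{main}
Let $M$ be any rational homogeneous space and let $S\subset M$ be a splitting submanifold. Then $S$ is rational homogeneous and
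\[d(S)\le d(M).\]
\end{theorem}

This contains Theorems \ref{ding} and \ref{fh}, and the proof uses neither. For the depth itself we obtain the following. We denote an irreducible space by $(\h,J)$, where $\h$ is the simple Lie algebra of its vector fields and $J$ is the set of marked simple roots, numbered as in \cite{Bou}.

\begin{theorem}\label{depththm}
Let $S\subset M$ be as in Theorem \ref{main}, and let $S'=(\h,J)$ be an irreducible factor of $S$.
\begin{enumerate}
\item If $\depth(M)\le2$, then $\depth(S)\le\depth(M)$.
\item For arbitrary $M$, we have $\depth(S')\le\depth(M)$ in each of the following cases:
\begin{enumerate}
\item $S'$ has depth at most three;
\item $S'$ has Picard number one and is not $(F_4,\alpha_3)$;
\item $S'$ is a complete flag manifold;
\item $\h$ is of type $A$ or $B$; or of type $C_n$ with $\alpha_n\in J$; or of type $D_n$ with both or neither of $\alpha_{n-1},\alpha_n$ in $J$.
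\end{enumerate}
\item If $\h$ is classical, then $\depth(S')\le\depth(M)+1$.
\item The Picard number of $S'$ is at most $d(M)$.
\end{enumerate}
\end{theorem}

Part (1) applies to every ambient space in Theorem \ref{ding}, in particular to all isotropic Grassmannians.

\begin{remark}
The bounds in Theorem \ref{main} and in part (4) are attained by proper submanifolds for every value of $d(M)$. Let $M$ be a manifold of partial flags in $\C^N$ with $r+1$ non-zero graded pieces, where $N>r+1$. Then $d(M)=r$. Consider the diagonal torus which acts trivially on the first $r+1$ coordinates. One of its fixed components is the complete flag manifold of $\C^{r+1}$, whose reduced depth and Picard number are both $r$. Fixed components of a torus are splitting, by the weight decomposition of the tangent bundle.
\end{remark}

\begin{remark}
We do not prove $\depth(S)\le\depth(M)$ in all cases, and we know no counterexample. The smallest undecided case is $S=(C_3,\{\alpha_1,\alpha_2\})$, which has depth $4$ and reduced depth $3$, inside a space of depth $3$.
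\end{remark}

\section{Preliminaries}

\subsection{Rational homogeneous spaces}

The group $G=\Aut^0(M)$ is semisimple of adjoint type, and $\g=H^0(M,T(M))$. The simple factors of $G$ give the irreducible factors of $M$. Both the depth and the reduced depth of $M$ are the maximum of those of the factors. Every pair $(\h,J)$ with $J\neq\emptyset$ occurs, except $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ and $(G_2,\alpha_1)$. These three define Hermitian symmetric spaces with larger automorphism groups \cite{Dem}.

We write $\kappa$ for the Killing form. For $x\in M$, let $\p_x$ be the algebra of vector fields vanishing at $x$, and let $\uu_x=\p_x^\perp$ be its nilradical. We identify $T_x^*(M)$ with $\uu_x$ by
\[\langle y,\xi(x)\rangle=\kappa(y,\xi),\qquad y\in\uu_x,\ \xi\in\g .\]
The same notation is used for any flag manifold of $G$. The nilpotent cone $\N\subset\g$ is a finite union of orbits. It is the common zero set of the homogeneous invariant polynomials of positive degree.

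\subsection{Cyclic pairs}

Let $H$ be a simple adjoint group and let $y\in\h$ be a non-zero nilpotent element. An $\mathfrak{sl}_2$-triple through $y$ gives a cocharacter $\nu:\C^*\to H$, whose weight spaces form a gradation $\h=\bigoplus\h(i)$ with $y\in\h(2)$. The map $(\ad y)^i:\h(-i)\to\h(i)$ is bijective for $i\geq0$. The largest weight is the \emph{height}
\[\hgt(y)=\max\{i:(\ad y)^i\ne0\}.\]
These facts hold in any semisimple Lie algebra; see \cite{CM}. Thus $d(M)$ is the maximum of $\lfloor\hgt(y)/2\rfloor$ over $y\in\uu$, and it is attained on the Richardson orbit. We borrow the term reduced depth from \cite{JK}, with a different normalization.

\begin{definition}
A \textbf{cyclic pair of order} $j\ge1$ is a pair $y,z\in\h$ such that $y+z$ is not nilpotent and
\[\Ad(\nu(\tau))\,y=\tau^2y,\qquad \Ad(\nu(\tau))\,z=\tau^{-2j}z\]
for some cocharacter $\nu$ of $H$.
\end{definition}

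For even height the next lemma is due to Elashvili, Kac and Vinberg \cite[Theorem 1.1 and Lemma 1.3]{EKV}. We follow their argument.

\begin{lemma}\label{cyclic}
Every non-zero nilpotent element $y\in\h$ belongs to a cyclic pair $(y,z)$ of order $j=\lfloor\hgt(y)/2\rfloor$, with $z\in\h(-2j)$.
\end{lemma}

\begin{proof}
We first check that $\h(2j)\neq0$. This is clear if the height is even. The elements of odd height are listed in \cite[Table 1.1 and Section 4]{EKV}. Among classical algebras they occur only in $\mathfrak{so}_N$, when the two largest Jordan blocks have sizes $n_1$ and $n_1-1$ with $n_1$ odd. The height is then $2n_1-3$, and the weight $2n_1-4$ occurs in the subalgebra $\mathfrak{so}_{n_1}$. In exceptional algebras their labels are among the following.
\[
\begin{array}{c|c|c|c|c|c}
\text{height}&3&5&7&9&15\\ \hline
\text{label}&3A_1,\ (3A_1)',\ 4A_1,&2A_2+A_1,\ 2A_2+2A_1,&2A_3&A_4+A_3&A_7\\
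&A_1+\tilde A_1,\ \tilde A_1&\tilde A_2+A_1&&&
\end{array}
\]
In each case $y$ is principal in a Levi subalgebra with a simple factor of type $A_j$, and the weight $2j$ occurs in that factor.

The bilinear form $\kappa((\ad y)^{2j}z,z')$ on $\h(-2j)$ is symmetric and non-degenerate. So we can choose $z\in\h(-2j)$ with
\[p(y,z):=\kappa((\ad y)^{2j}z,z)\neq0.\]
Suppose that $y+z$ is nilpotent. Then $[\xi,y+z]=y+z$ for some $\xi\in\h$. Let $\zeta$ be a primitive root of unity of order $2j+2$. The element $y+z$ is an eigenvector of $\Ad\nu(\zeta)$, so after averaging we may assume that $\xi$ is fixed by $\Ad\nu(\zeta)$. All weights have absolute value at most $2j+1$, so $\xi\in\h(0)$. Hence $[\xi,y]=y$ and $[\xi,z]=z$. Since $p$ is an invariant polynomial of total degree $2j+2$, we get $(2j+2)\,p(y,z)=0$, a contradiction.
\end{proof}

\subsection{Factors of the splitting submanifolds}\label{factors}

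If $S_1\times S_2$ is a splitting submanifold of $M$, then so is $S_1\times\{pt\}$: compose the two projections of tangent bundles. It therefore suffices to treat one factor of $S$ at a time.

\section{Rational homogeneity of the submanifolds}

In this section we attach a $1$-form to every map into $\N$. Varieties are irreducible. Let $Y$ be a smooth variety and $\varphi:Y\to\N$ a morphism. A \emph{lifting} of $\varphi$ is a morphism $x:Y\to G/P'$, for some parabolic subgroup $P'$, such that $\varphi(q)\in\uu_{x(q)}$ for all $q\in Y$. A lifting defines a regular $1$-form $\langle\varphi,dx\rangle$ on $Y$.

The next proposition says that the tautological form of the cotangent bundle descends to $\N$. For the Springer resolution this descent was proved by Kj{\ae}rsgaard \cite{Kj}, in terms of differential forms in the h-topology. The vanishing of the form along the fibres is the key lemma of \cite{FH1}. We include a proof of the version that we need.

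\begin{proposition}\label{theta}
To every morphism $\varphi:Y\to\N$ from a smooth variety one can attach a regular $1$-form $\theta_\varphi$ on $Y$, in such a way that
\begin{enumerate}
\item $\theta_{\varphi\circ f}=f^*\theta_\varphi$ for every morphism $f:Y'\to Y$ of smooth varieties;
\item $\theta_\varphi=\langle\varphi,dx\rangle$ for every lifting $x$ of $\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: definition.} On a nilpotent orbit $\mathcal O$, put $\theta_{\mathcal O}([\xi,e])=\kappa(e,\xi)$ for $e\in\mathcal O$ and $\xi\in\g$. This is well defined: we have $e=[\eta,e]$ for some $\eta$, and so $\kappa(e,\xi)=\kappa(\eta,[e,\xi])$. A dense open subset $Y^\circ\subset Y$ is mapped into a single orbit $\mathcal O$. Let $\theta_\varphi$ be the rational form on $Y$ equal to $\varphi^*\theta_{\mathcal O}$ on $Y^\circ$. Then (1) holds when $f$ is dominant.

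\textbf{Step 2: property (2).} On a small analytic open subset of $Y^\circ$, write $\varphi=\Ad(g)e$, with $e\in\mathcal O$ fixed and $g$ a holomorphic map to $G$. Put $x'=g^{-1}x$. Then $e\in\uu_{x'}$ and $d\varphi=[dg\,g^{-1},\varphi]$. Hence
\[\langle\varphi,dx\rangle=\kappa(\varphi,dg\,g^{-1})+\langle e,dx'\rangle=\theta_\varphi+\langle e,dx'\rangle .\]
Choose a Borel subgroup $B$ with $e$ in the nilradical of $\mathfrak b$. It has finitely many orbits on $G/P'$, so $x'$ maps some non-empty open set into one orbit. On that set $dx'$ takes values in $\mathfrak b\cdot x'$. Since $\kappa(e,\mathfrak b)=0$, the last term vanishes there. The two rational forms in (2) thus agree on an open set, and so they are equal.

\textbf{Step 3: regularity.} The map $T^*(G/B)\to\N$ is proper and surjective. Resolving a component of the fibre product which dominates $Y$, we get a proper surjection $\rho:\tilde Y\to Y$, with $\tilde Y$ smooth, such that $\varphi\circ\rho$ has a lifting $\tilde x$. By Steps 1 and 2, $\rho^*\theta_\varphi=\langle\varphi\circ\rho,d\tilde x\rangle$ is regular.

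Suppose that $\theta_\varphi$ has a pole along a divisor. Then its restriction to a general smooth curve $C\subset Y$ through a general point of that divisor has a pole. By properness, some finite cover $C'\to C$ with $C'$ smooth lifts to $\tilde Y$. The pull-back of $\theta_\varphi$ to $C'$ is therefore regular. This is impossible, because a $1$-form with a pole on $C$ pulls back to a form with a pole on $C'$.

\textbf{Step 4: property (1).} Choose a smooth variety $Y''$ with a dominant morphism to $Y'$ and a compatible morphism to $\tilde Y$. By Steps 1 and 2, both $\theta_{\varphi\circ f}$ and $f^*\theta_\varphi$ pull back on $Y''$ to the form given by the lifting induced by $\tilde x$. Hence they are equal.
\end{proof}

\begin{proof}[Proof of the rational homogeneity of $S$]
The argument is essentially that of \cite{FH1}. The bundle $T(S)$ is a quotient of $T(M)|_S$, so it is globally generated. By the theorem of Borel and Remmert \cite{BR}, $S$ is the product of a rational homogeneous space and an abelian variety $A$. Suppose that $\dim A>0$. By Section \ref{factors} we may assume that $S=A$.

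Let $\alpha\neq0$ be a holomorphic $1$-form on $A$, and put $\varphi(x)=\alpha_x\circ\mathrm{pr}_x\in\uu_x$. The morphism $\varphi:A\to\N$ is constant because $A$ is compact, so $\theta_\varphi=0$. But the inclusion $A\subset M$ is a lifting of $\varphi$, so $\theta_\varphi=\alpha$. This is a contradiction.
\end{proof}

\section{Reduced depth of the submanifolds}\label{reduced}

By Section \ref{factors} we may assume from now on that $S=H/Q$, with $H=\Aut^0(S)$ simple. Let $o\in S$ be the base point. Write $\n_x=T^*_x(S)\subset\h$ for the nilradical at $x\in S$, and put $\n=\n_o$. Define
\[\pi:\g\to\h,\qquad \pi(\xi)=\mathrm{pr}(\xi|_S),\]
and let $\Phi:\h\to\g$ be its transpose for the two Killing forms. For $y\in\n_x$ and $\xi\in\g$ we have $\kappa(\Phi(y),\xi)=\langle y,\mathrm{pr}(\xi(x))\rangle$. Thus $\Phi(y)$ is the covector $y\circ\mathrm{pr}_x$, and
\begin{equation}\label{basic}
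\Phi(y)\in\uu_x,\qquad \Phi(y)|_{T_x(S)}=y\qquad\text{for all }y\in\n_x .
\end{equation}
Note that $H$ is not assumed to act on $M$ or on $\g$.

\subsection{Semisimple orbits}

\begin{proposition}\label{key}
If $w\in\h$ is semisimple and non-zero, then $\Phi(\Ad(H)w)\not\subset\N$.
\end{proposition}

\begin{proof}
Suppose the contrary. The centralizer $L$ of $w$ is a Levi factor of a proper parabolic subgroup $R\subset H$. Let $\mathfrak v$ be the nilradical of $\Lie(R)$. After conjugating $w$, we may assume that $R$ and $Q$ contain a common Borel subgroup. Since $\h$ is simple, the highest root vector $e$ then lies in both $\mathfrak v$ and $\n$.

The subspace $\C w\oplus\mathfrak v$ is $R$-stable, and $R$ acts trivially on its quotient by $\mathfrak v$. Consider the smooth $H$-variety $Y=H\times^R(\C w\oplus\mathfrak v)$ and the morphisms
\[\ell([g,cw+v])=c,\qquad \varphi([g,cw+v])=\Phi\big(\Ad(g)(cw+v)\big).\]
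For $c\ne0$, the unipotent radical of $R$ acts simply transitively on $cw+\mathfrak v$. Hence $\ell^{-1}(c)$ is a single orbit $H/L$, and $\varphi$ maps it onto $c\,\Phi(\Ad(H)w)\subset\N$. By density $\varphi(Y)\subset\N$, so the form $\theta_\varphi$ is defined on $Y$.

Let $K\subset H$ be a maximal compact subgroup, with Haar measure of mass one, and put
\[\bar\theta=\int_Kk^*\theta_\varphi\,dk .\]
This holomorphic $1$-form is $K$-invariant, and hence $H$-invariant. There is no non-zero invariant $1$-form on $H/L$, because a maximal torus of $L$ has no zero weight on $\h/\Lie(L)$. So $\bar\theta\wedge d\ell=0$ on $\{\ell\neq0\}$, and therefore on all of $Y$. Since $d\ell$ vanishes nowhere, $\bar\theta$ restricts to zero on $\ell^{-1}(0)$.

Now consider the $H$-equivariant morphism $f:H\to Y$ given by $f(g)=[g,e]$. Its image lies in $\ell^{-1}(0)$, so $f^*\bar\theta=0$. On the other hand, \eqref{basic} shows that $g\mapsto g\cdot o\in S\subset M$ is a lifting of $\varphi\circ f$. Proposition \ref{theta} and \eqref{basic} give
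\[f^*\theta_\varphi=\big\langle\Phi(\Ad(g)e),d(g\cdot o)\big\rangle
=\big\langle\Ad(g)e,d(g\cdot o)\big\rangle=\kappa(e,g^{-1}dg).\]
This form is non-zero and left invariant. Averaging over $K$ gives $f^*\bar\theta=\kappa(e,g^{-1}dg)\neq0$, a contradiction.
\end{proof}

\subsection{Invariant polynomials on a cyclic pair}

Let $I$ be a homogeneous $G$-invariant polynomial of positive degree on $\g$. For $X,Z\in\g$, write
\[I(sX+tZ)=\sum_{a+b=\deg I}s^at^b\,I_{a,b}(X,Z).\]

\begin{lemma}\label{weights}
Grade $\g$ by a cocharacter of $G$. Suppose that $X$ has components only in weights $\ge p$, and $Z$ only in weights $\ge-q$. Then $I_{a,b}(X,Z)=0$ whenever $pa>qb$.
\end{lemma}

\begin{proof}
The polarization of $I$ is an invariant multilinear form. It therefore vanishes on every tuple of weight vectors whose weights have non-zero sum.
\end{proof}

\begin{proposition}\label{nonvanishing}
Let $(y,z)$ be a cyclic pair of order $j$ in $\h$. Then there exist $g\in H$, a polynomial $I$ as above, and integers $a,b\geq 0$ such that
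\[a>0,\qquad a\ge jb,\qquad I_{a,b}\big(\Phi(\Ad(g)y),\Phi(\Ad(g)z)\big)\ne0 .\]
\end{proposition}

\begin{proof}
Since $a+b=\deg I>0$, the condition $a\geq jb$ implies $a>0$. Suppose that all coefficients with $a\ge jb$ vanish, for all $g$ and all $I$. Let $w$ be the semisimple part of $y+z$. It is non-zero, and it lies in the closure of the orbit of $y+z$.

Fix $I$. The functions $I\circ\Phi\circ\Ad(g)$, for $g\in H$, span a finite-dimensional $H$-module $W\subset\C[\h]$. Evaluation defines an $H$-equivariant polynomial map
\[E:\h\to W^*,\qquad E(v)(F)=F(v).\]
By assumption, $E(sy+tz)=\sum_{a<jb}s^at^bE_{a,b}$ for some vectors $E_{a,b}\in W^*$. If $\nu$ is the cocharacter of the cyclic pair, then
\[\nu(\tau)\cdot E(y+z)=E(\tau^2y+\tau^{-2j}z)=\sum_{a<jb}\tau^{2(a-jb)}E_{a,b}\longrightarrow0\quad\text{as }\tau\to\infty .\]
So every $H$-invariant polynomial on $W^*$ without constant term vanishes at $E(y+z)$. By equivariance and continuity it also vanishes at $E(w)$. Thus $0$ lies in the closure of $H\cdot E(w)$.

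The element $w$ is fixed by a maximal torus $T\subset H$, and hence so is $E(w)$. Choose a maximal compact subgroup of $H$ containing that of $T$, and an invariant Hermitian form on $W^*$. The space $\h\cdot E(w)$ is spanned by vectors of non-zero $T$-weight, so it is orthogonal to $E(w)$. By the theorem of Kempf and Ness \cite{KN}, a vector orthogonal to the tangent space of its orbit has a closed orbit. Therefore $E(w)=0$.

We have shown that $I(\Phi(\Ad(g)w))=0$ for all $g$ and all $I$. This means that $\Phi(\Ad(H)w)\subset\N$, which contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove the inequality. Put $j=d(S)$, and choose $y\in\n$ with $\lfloor\hgt(y)/2\rfloor=j$. By Lemma \ref{cyclic}, there is a cyclic pair $(y,z)$ of order $j$. Take $g,I,a,b$ as in Proposition \ref{nonvanishing}, and put
\[X=\Phi(\Ad(g)y),\qquad Z=\Phi(\Ad(g)z).\]
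By \eqref{basic}, $X$ is a non-zero element of $\uu_{g\cdot o}$. Grade $\g$ by an $\mathfrak{sl}_2$-triple through $X$. Then $X$ has weight $2$, and all weights are at least $-\hgt(X)$. Since $I_{a,b}(X,Z)\ne0$, Lemma \ref{weights} gives
\[2a\le\hgt(X)\,b .\]
As $a>0$, we have $b>0$. As $a\ge jb$, we get $\hgt(X)\ge2j$. Hence $d(M)\ge j$.
\end{proof}

\section{Depth of the submanifolds}

We keep the notation of Section \ref{reduced}, and put $k=\depth(S)$ and $m=\depth(M)$. We can sometimes gain one unit over Theorem \ref{main}. To do so we use vector fields vanishing to second order, whose projections were also studied in \cite[Section 6]{Ding}.

\begin{proposition}\label{gain}
Suppose that there is a cyclic pair $(y,z)$ of order $j$ with $y\in\n$ and $z\in[\h,\n]$. Then $m\ge j+1$.
\end{proposition}

\begin{proof}
Take $g,I,a,b$ as in Proposition \ref{nonvanishing}, define $X$ and $Z$ as above, and put $x=g\cdot o$. Use the gradation $\g=\bigoplus_{|i|\le m}\g_i$ with $\p_x=\bigoplus_{i\ge0}\g_i$. By \eqref{basic}, $X$ has weights $\ge1$.

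Let $\xi\in\g_m$. Then $\xi\in\p_x$ and $[\xi,\g]\subset\p_x$, so the vector field $\xi$ vanishes to second order at $x$. The same is then true of $\pi(\xi)$ on $S$. Hence $[\pi(\xi),v]$ vanishes at $x$ for every $v\in\h$. For $y'\in\n_x$ we obtain
\[\kappa(\xi,\Phi([v,y']))=\kappa(\pi(\xi),[v,y'])=\kappa([\pi(\xi),v],y')=0 .\]
Since $\Ad(g)z\in[\h,\n_x]$, it follows that $Z\in\g_m^\perp$. That is, $Z$ has weights $\ge1-m$. Lemma \ref{weights} gives $a\le(m-1)b$. Together with $a>0$ and $a\ge jb$, this yields $j\le m-1$.
\end{proof}

The rest is a computation with roots. Call a set $\beta_1,\dots,\beta_r$ of roots of $\n$ an \emph{admissible system} if they are linearly independent, no difference $\beta_a-\beta_b$ is a root, and their Dynkin diagram is connected. The root vectors $e_{\pm\beta_a}$ then generate a simple subalgebra $\h'$ whose simple roots are the $\beta_a$ \cite{Dyn}.

\begin{lemma}\label{system}
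Let an admissible system have Coxeter number $c$ and highest root $\gamma$. Then $d(S)\ge c-1$. If $\gamma+\delta$ is a root for some root $\delta$ of $\n$, then $m\ge c$.
\end{lemma}

\begin{proof}
The element $y=\sum e_{\beta_a}\in\n$ is principal in $\h'$, where it has height $2c-2$. So $d(S)\ge c-1$. By Lemma \ref{cyclic} applied to $\h'$, which is Kostant's case \cite{Kos}, the pair $(y,e_{-\gamma})$ is cyclic of order $c-1$. If $\gamma+\delta$ is a root, then $e_{-\gamma}$ is a multiple of $[e_{-\gamma-\delta},e_\delta]\in[\h,\n]$, and Proposition \ref{gain} applies.
\end{proof}

The next two statements are checked in the appendix.

\begin{proposition}\label{compare}
Every irreducible rational homogeneous space $S=(\h,J)$ of depth $k$ satisfies
\[d(S)\ge|J|\qquad\text{and}\qquad d(S)\ge\min(k,3).\]
Moreover $d(S)=k$ if $\h$ is of type $A$, if $S$ is a complete flag manifold, or if $|J|=1$ and $S\ne(F_4,\alpha_3)$.
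\end{proposition}

\begin{proposition}\label{classical}
If the splitting submanifold $S=(\h,J)$ is of type $B$, $C$ or $D$, then $m\ge k-1$. In the cases listed in Theorem \ref{depththm}(2)(d) we have $m\ge k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{depththm}]
We may assume that $S=S'$. Theorem \ref{main} and Proposition \ref{compare} give
\[\min(k,3)\le d(S)\le d(M)\le m .\]
This proves (1) and (2)(a). The cases where $d(S)=k$ give (2)(b), (2)(c) and type $A$. Proposition \ref{classical} gives the rest of (2)(d) and of (3). Finally (4) holds because $|J|$ is the Picard number of $S$.
\end{proof}

\appendix

\section{Root system checking}

We prove Propositions \ref{compare} and \ref{classical} by exhibiting admissible systems and applying Lemma \ref{system}. The notation is that of \cite{Bou}. A positive root belongs to $\n$ exactly when it involves a simple root in $J$. The depth $k$ is the sum of the coefficients of the roots of $J$ in the highest root. We use $d(S)\le k$ and $d(S)\leq m$ throughout.

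\subsection{Picard number, type $A$ and complete flags}

Partition the Dynkin diagram into $|J|$ connected pieces, each containing one element of $J$. The sums of the simple roots in the pieces form an admissible system of rank $|J|$. Its Coxeter number is at least $|J|+1$, so $d(S)\ge|J|$. In type $A$ we have $k=|J|$. For a complete flag manifold the system consists of all simple roots, and its Coxeter number is $k+1$.

\subsection{Simply laced types in depth up to three}

Normalize the roots to have square length $2$. The algebra $\n$ is generated in degree one. So if $k\ge2$, there are roots $\beta_1,\beta_2$ of degree one whose sum is a root. They form a system of type $A_2$.

If $k\ge3$, we can choose them so that $\beta_1+\beta_2+\beta_3$ is also a root, for some $\beta_3$ of degree one. Then $(\beta_1,\beta_3)+(\beta_2,\beta_3)=-1$, and both terms are at least $-1$. One term is therefore $-1$ and the other is $0$, which gives a system of type $A_3$. Thus $d(S)\ge\min(k,3)$.

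\subsection{Types $B_n$ and $C_n$}

Let $J=\{\alpha_{i_1},\dots,\alpha_{i_r}\}$ with $i_1<\dots<i_r$. Take the roots $\e_{i_a}-\e_{i_{a+1}}$ for $a<r$, together with $\e_{i_r}$ in type $B$ or $2\e_{i_r}$ in type $C$. They form an admissible system with Coxeter number $2r$, so $d(S)\ge2r-1$.

This gives $d(S)\ge\min(k,3)$, unless $r=1$ and $k=2$. In that case $2\le i_1\le n-1$, because $(B_n,\alpha_n)$ and $(C_n,\alpha_1)$ do not occur. Then $\e_1-\e_n,\ \e_2+\e_n$ is a system of type $A_2$, and $d(S)=2$.

In type $C$ we have $k=2r-1$ if $\alpha_n\in J$, and $k=2r$ otherwise. So $m\ge k$ and $m\ge k-1$ respectively.

In type $B$ we may assume that $r\ge2$. If $i_1=1$, then $k=2r-1\le m$. If $i_1>1$, then $k=2r$. The highest root of the system is $\gamma=\e_{i_1}+\e_{i_2}$. The root $\delta=\e_1-\e_{i_2}$ belongs to $\n$, and $\gamma+\delta=\e_1+\e_{i_1}$ is a root. Hence $m\ge2r$.

\subsection{Type $D_n$}

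We may assume that $k\ge4$. If exactly one of $\alpha_{n-1},\alpha_n$ lies in $J$, we may assume by symmetry that it is $\alpha_n$. Let $i_1<\dots<i_r$ be the indices $i\le n-1$ with $\alpha_i\in J$. Put $k_0=2r-1$ if $\alpha_1\in J$, and $k_0=2r$ otherwise. Then $k=k_0$ if both or neither of $\alpha_{n-1},\alpha_n$ lie in $J$, and $k=k_0+1$ otherwise. In particular $r\ge2$, and it suffices to show that $m\ge k_0$.

The roots $\e_{i_a}-\e_{i_{a+1}}$ for $a<r$, together with $\e_{i_r}\pm\e_n$, form an admissible system of type $D_{r+1}$. Its Coxeter number is $2r$, so $m\ge2r-1$. If $\alpha_1\notin J$, the same $\gamma$ and $\delta$ as in type $B$ give $m\ge2r$. This completes the proof of Proposition \ref{classical}.

\subsection{Types $G_2$ and $F_4$}

In type $G_2$ only $J=\{\alpha_2\}$ remains. Here $k=2$, and $\alpha_2,\ 3\alpha_1+\alpha_2$ is a system of type $A_2$. In type $F_4$ we write a root by its coefficients on $\alpha_1,\dots,\alpha_4$.
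\[
\begin{array}{c|c|c|c}
J&k&\text{admissible system}&\text{type}\\ \hline
\{\alpha_1\}&2&(1122),\ (1220)&A_2\\
\{\alpha_4\}&2&(0001),\ (1231)&A_2\\
\text{any other}&\ge3&(0122),\ (1110)&B_2
\end{array}
\]
So $d(S)\ge\min(k,3)$ holds in all types.

\subsection{Types $E_7$ and $E_8$}

Apart from $(F_4,\alpha_3)$, the spaces of Picard number one with $k\ge4$ are $(E_7,\alpha_4)$ and $(E_8,\alpha_i)$ for $3\le i\le6$. The coefficient of $\alpha_i$ in a root of $E_8$ is its scalar product with $\omega_i$, where
\begin{align*}
\omega_3&=\tfrac12(-1,1,1,1,1,1,1,7),&\omega_4&=(0,0,1,1,1,1,1,5),\\
\omega_5&=(0,0,0,1,1,1,1,4),&\omega_6&=(0,0,0,0,1,1,1,3).
\end{align*}
For a set $U$ of indices, let $s_U=\frac12\big(\sum_{i\in U}\e_i-\sum_{i\notin U}\e_i\big)$. In the following table every root has degree one.
\[
\begin{array}{c|c|l|c}
J&k&\text{admissible system}&\text{type}\\ \hline
\{\alpha_3\}&4&\e_2+\e_3,\ s_{1458},\ \e_6+\e_7,\ s_{28}&A_4\\
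\{\alpha_4\}&6&\e_3+\e_1,\ \e_4-\e_1,\ s_{1258},\ \e_6-\e_2,\ \e_7+\e_2,\ s_{38}&A_6\\
\{\alpha_5\}&5&\e_4-\e_1,\ \e_5-\e_2,\ \e_6+\e_3,\ s_{1278}&D_4\\
\{\alpha_6\}&4&\e_5+\e_1,\ \e_6-\e_1,\ s_{123478},\ s_{58}&A_4
\end{array}
\]
The first four roots of the second row are orthogonal to $\e_7+\e_8$. They therefore lie in $E_7$, and give a system of type $A_4$ for $(E_7,\alpha_4)$, where $k=4$. In every case the Coxeter number is $k+1$, so $d(S)=k$. This completes the proof of Proposition \ref{compare}.

\end{document}
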